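\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Homogeneous solutions of degenerate elliptic equations]
{A short proof of the linearity theorem for homogeneous solutions to degenerate elliptic equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate elliptic equation, homogeneous function, saddle function, exposed point}

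\begin{document}

\begin{abstract}
G\'alvez and Mira proved that a $1$-homogeneous $C^2$ solution of a degenerate elliptic equation $\sum a_{ij}u_{ij}=0$ in $\R^3$ is linear, provided that the ellipticity ratio is locally integrable on a connected open subset of $\Sp^2$ that meets every union of four disjoint geodesic semicircles. We give a short, elementary proof of this theorem, and of their result that the spherical Hessian of a $C^2$ saddle function on $\Sp^2$ vanishes along four disjoint semicircles. The semicircles come from the weak maximum principle, applied at the exposed points of $\nabla u(\Sp^2)$. One integration by parts takes the place of the theory of mappings of finite distortion.
\end{abstract}

\maketitle

\section{Introduction}

Consider a function $u\in C^2(\R^3\setminus\{0\})$ that is $1$-homogeneous, meaning that $u(\rho X)=\rho u(X)$ for $\rho>0$, and that solves
\begin{equation}\label{pde}
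\sum_{i,j=1}^3 a_{ij}u_{ij}=0
\end{equation}
for a symmetric matrix $(a_{ij})$ of measurable coefficients. Linear functions are obvious examples. \emph{How much ellipticity is needed to exclude all others?}

The question comes from Alexandrov's work on the characterization of round spheres. He showed in \cite{A} that if $(a_{ij})$ is positive definite at every point, then real analytic solutions are linear. Martinez-Maure \cite{MM} found that this fails for $C^2$ solutions. Han, Nadirashvili and Yuan \cite{HNY} proved that uniform ellipticity does force linearity, even in the class $W^{2,2}_{\rm loc}$. Guan, Wang and Zhang \cite{GWZ} gave another proof of that result, and asked how far the ellipticity may degenerate.

The answer is due to G\'alvez and Mira \cite{GM}. By homogeneity, only the equation at points of the unit sphere $\Sp^2$ matters. Where $(a_{ij})$ is positive definite, let $\cK$ be the quotient of its largest eigenvalue by its smallest one. A \emph{semicircle} will be a closed geodesic arc of length $\pi$ in $\Sp^2$.

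\begin{theorem}[\cite{GM}]\label{th:main}
Let $\cO\subset\Sp^2$ be a connected open set that meets every union of four pairwise disjoint semicircles. Assume that:
\begin{enumerate}
\item[(i)] $(a_{ij}(X))$ is positive semidefinite for every $X\in\Sp^2$;
\item[(ii)] its restriction to the plane $X^\perp$ is non-zero for every $X\in\Sp^2$;
\item[(iii)] $(a_{ij})$ is positive definite a.e.\ in $\cO$, and $\cK\in L^1_{\rm loc}(\cO)$.
\end{enumerate}
Then every $1$-homogeneous solution $u\in C^2(\R^3\setminus\{0\})$ of \eqref{pde} is linear.
\end{theorem}

This is Theorem 1.3 of \cite{GM}, whose arXiv numbering we follow. It contains Theorem 1.2 there, which is the case of everywhere positive definite coefficients. Martinez-Maure's example shows that the condition on $\cO$ is sharp; see \cite[Section 1]{GM}.

Let $\nabla^2_{\Sp^2}v=(v_{ij}+v\delta_{ij})$ be the spherical Hessian of a function $v\in C^2(\Sp^2)$. One calls $v$ a \emph{saddle function} if $\det\nabla^2_{\Sp^2}v\le0$. Such functions were once conjectured to be linear \cite{K}, but there are counterexamples of class $C^2$ \cite{MM} and $C^\infty$ \cite{Pan1}. The second main result of \cite{GM} tells what remains of the conjecture.

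\begin{theorem}[\cite{GM}]\label{th:four}
The spherical Hessian of any saddle function $v\in C^2(\Sp^2)$ vanishes on four pairwise disjoint semicircles.
\end{theorem}

In this paper we give short proofs of both theorems. They rest on a property of the \emph{hedgehog} $\cH:=\nabla u(\Sp^2)$. A point $p\in\cH$ is \emph{exposed} if there is $\xi\in\Sp^2$ with $\langle q,\xi\rangle<\langle p,\xi\rangle$ for all $q\in\cH\setminus\{p\}$.

\begin{theorem}\label{th:exposed}
Let $u\in C^2(\R^3\setminus\{0\})$ be $1$-homogeneous and not linear, and assume that $u|_{\Sp^2}$ is a saddle function. Then $\cH$ has at least four exposed points. For each exposed point $p$ there is a semicircle on which $\nabla u=p$ and $D^2u=0$.
\end{theorem}

The general plan is that of \cite{GM}: find the semicircles, and then apply a strong maximum principle in $\cO$. The use of support planes of $\cH$ goes back to \cite{A,HNY}. The search for semicircles has its roots in work of Pogorelov \cite{P} and Panina \cite{Pan2}; see \cite[Section 1]{GM} for the status of the earlier arguments. We also take from \cite{GM} the idea of obtaining a semicircle from a line that separates two convex sets, and the final contradiction. Our proof differs in three places.

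\begin{enumerate}
\item The hardest part of \cite{GM} (Steps 4--6 and 8) follows the components cut from a saddle graph by a sequence of planes, passes to a limit plane, and then selects an extremal geodesic arc. We need none of this. A maximum principle for $u_x$ shows that a certain cone in $\R^2$ is convex, and so misses a half-plane. This singles out a hemisphere in which the separating line is a complete line from the start.

\item In \cite{GM} the semicircles are built for a special class of exposed points, the \emph{Pogorelov points}. Finding four of them (Step 9) requires rigidity theorems from \cite{K} and the theory of projected hedgehogs. Our argument applies to all exposed points, and the count becomes immediate.

\item The strong maximum principle is deduced in \cite{GM} from the Stoilow factorization of Iwaniec and \v{S}ver\'ak \cite{IS}. But it is only needed when the maximum is attained along a whole arc, and in that case a $W^{1,1}$ bound for a logarithm suffices.
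\end{enumerate}

The individual tools are classical. The maximum principle for $u_x$ (Assertion \ref{as:grad}) is also a consequence of the work of Hartman and Nirenberg \cite{HN}; we prove it directly by the familiar device of doubling a variable. Logarithmic Caccioppoli inequalities like that of Step 2 are standard for mappings of finite distortion, see \cite{MV,OZ}. The farthest point argument of Step 3 is the usual one behind Straszewicz's theorem, see \cite[Section 1.4]{S}. No result of these works is assumed. Beyond calculus, we only use the separation of convex sets in the plane.

Theorems \ref{th:main} and \ref{th:exposed} are proved in Section \ref{sec:main}, and Theorem \ref{th:four} in Section \ref{sec:four}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $u$ be as in Theorem \ref{th:main}, and suppose that it is not linear. We write $X=(x,y,z)$ and $e_1=(1,0,0)$, and we set $u(0)=0$. Recall that $\nabla u$ is $0$-homogeneous, and that
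\[
u(X)=\langle\nabla u(X),X\rangle,\qquad D^2u(X)\,X=0 .
\]

\step{1}{Saddle functions and weak maximum principles.}

Let $\mu_1,\mu_2$ be the eigenvalues of $D^2u(X)$ on $X^\perp$. For $X\in\Sp^2$ they are the eigenvalues of the spherical Hessian of $u|_{\Sp^2}$, and \eqref{pde} reads $\alpha_1\mu_1+\alpha_2\mu_2=0$. Here $\alpha_1,\alpha_2$ are the values of the quadratic form $(a_{ij})$ on corresponding orthonormal eigenvectors. By (i) and (ii), they are non-negative and not both zero. Hence
\begin{equation}\label{saddle}
\mu_1\mu_2\le0 .
\end{equation}
Where $(a_{ij})$ is positive definite we have $\cK^{-1}\le\alpha_1/\alpha_2\le\cK$, and so
\begin{equation}\label{dist}
\max\{\mu_1^2,\mu_2^2\}\le\cK\,|\mu_1\mu_2| .
\end{equation}
Both inequalities extend along rays, with $\cK$ evaluated at $X/|X|$. The cofactor matrix of $D^2u(X)$ is $\mu_1\mu_2\,X\otimes X/|X|^2$. Thus, in any orthonormal coordinates,
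\begin{equation}\label{cof}
u_{xx}u_{yy}-u_{xy}^2=\mu_1\mu_2\,z^2/|X|^2 .
\end{equation}

We call a $C^2$ function $h$ of two variables \emph{saddle} if $\det D^2h\le0$, that is, if $D^2h$ is nowhere definite. This property survives affine changes of variables, changes of sign and the addition of linear functions. By \eqref{saddle} and \eqref{cof}, \emph{the restriction of $u$ to any plane that misses the origin is saddle.}

\begin{assertion}\label{as:max}
Let $F$ be continuous on a compact set $Q\subset\R^n$. Suppose that all its maximum points lie in a set $U\subset Q$ that is open in $\R^n$ and on which $F$ is $C^2$. Then $D^2F$ is negative definite at some point of $U$.
\end{assertion}

\begin{proof}
We have $\max_{Q\setminus U}F<\max_QF$. So, for small $\delta>0$, the function $F+\delta|\cdot|^2$ also attains its maximum in $U$. At that point $D^2F\le-2\delta I$.
\end{proof}

\begin{assertion}\label{as:grad}
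Let $h(x,y)$ be saddle on $\R^2$, and let $Q=[a,b]\times[c,d]$. If $h_x<0$ on $\partial Q$, then $h_x<0$ on $Q$.
\end{assertion}

\begin{proof}
Choose $\ep>0$ with $h_x+\ep<0$ on $\partial Q$. For $a\le s\le t\le b$ and $c\le y\le d$, put
\[
F(s,t,y):=h(t,y)-h(s,y)+\ep(t-s)=\int_s^t\big(h_x(x,y)+\ep\big)\,dx .
\]
If $h_x\ge0$ somewhere in $Q$, then $\max F>0$. At any maximum point we have $s<t$ and $c<y<d$, since otherwise $F\le0$. We also have $a<s$ and $t<b$, since $F_s>0$ for $s=a$ and $F_t<0$ for $t=b$. By Assertion \ref{as:max}, there is a point $(s,t,y)$ at which the Hessian form of $F$ is negative definite. This form is
\[
(\sigma,\tau,\eta)\mapsto q_t(\tau,\eta)-q_s(\sigma,\eta),
\]
where $q_s,q_t$ are the Hessian forms of $h$ at $(s,y)$ and $(t,y)$. In particular, neither $q_s$ nor $q_t$ vanishes at $(1,0)$. But neither is definite, so each has a non-trivial zero. Hence $q_s(\sigma,1)=q_t(\tau,1)=0$ for some $\sigma,\tau$. The Hessian form of $F$ then vanishes at $(\sigma,\tau,1)$, a contradiction.
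\end{proof}

\step{2}{A strong maximum principle in $\cO$.}

This is the only step that uses (iii).

\begin{assertion}\label{as:strong}
Let $\xi\in\Sp^2$ and $m:=\max_{\Sp^2}\langle\nabla u,\xi\rangle$. If $\langle\nabla u,\xi\rangle=m$ on a geodesic arc of positive length contained in $\cO$, then $\langle\nabla u,\xi\rangle=m$ on all of $\cO$.
\end{assertion}

\begin{proof}
Take $\xi=e_1$ and $f:=m-u_x\ge0$. We claim that each $\nu\in\cO\setminus\{\pm e_1\}$ has a neighborhood in which either $f\equiv0$, or $f$ vanishes on no geodesic arc of positive length. The two alternatives split the connected set $\cO\setminus\{\pm e_1\}$ into disjoint open subsets, and the second one fails along the given arc. So the claim implies the assertion.

Rotate about the $x$-axis so that $\nu$ lies in the hemisphere $z>0$. Identify this hemisphere with the plane $z=1$ by central projection, which turns geodesic arcs into segments. Put
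\[
h(x,y):=u(x,y,1),\qquad g:=h_y,\qquad J:=-\det D^2h\ge0,\qquad k:=(1+x^2+y^2)\,\cK .
\]
Then $df\wedge dg=J\,dx\wedge dy$. By \eqref{dist} and \eqref{cof},
\begin{equation}\label{kJ}
|\nabla f|\le\sqrt{kJ}\quad\text{and}\quad|\nabla g|\le\sqrt{kJ}\qquad\text{a.e.\ in }\cO .
\end{equation}
Choose a small open disk $\Omega$ centered at $\nu$, and a smooth function $\zeta\ge0$ in the plane, compactly supported in $\cO$, with $\zeta=1$ on $\Omega$. We have $\int d\phi\wedge dg=0$ for every $\phi\in C^1_c(\R^2)$, as one sees by approximating $g$ in $C^1$ by smooth functions. For $\phi=\zeta^2/(f+\ep)$, with $\ep>0$, this identity, \eqref{kJ} and the Cauchy--Schwarz inequality give
\[
I_\ep:=\int\frac{\zeta^2J}{(f+\ep)^2}=\int\frac{2\zeta\,d\zeta\wedge dg}{f+\ep}\le2\,I_\ep^{1/2}\Big(\int k|\nabla\zeta|^2\Big)^{1/2}.
\]
So $I_\ep\le4\int k|\nabla\zeta|^2$, which is finite by (iii). Using \eqref{kJ} again,
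\begin{equation}\label{log}
\int_\Omega|\nabla\log(f+\ep)|\le\Big(I_\ep\int_\Omega k\Big)^{1/2}\le C,
\end{equation}
with $C$ independent of $\ep$.

Suppose that $f$ vanishes on a segment $\ell\subset\Omega$, but not on all of $\Omega$. The set $\{f>0\}$ is open. So, after shortening $\ell$, there is a vector $w$ not parallel to $\ell$ such that $\ell+w\subset\Omega$ and $f\ge c>0$ on $\ell+w$. The segments from $q$ to $q+w$, for $q\in\ell$, fill a parallelogram in $\Omega$. Along each of them $\log(f+\ep)$ increases by at least $\log(1+c/\ep)$. By Fubini's theorem, the left-hand side of \eqref{log} tends to infinity as $\ep\to0$. This contradiction proves the claim.
\end{proof}

\step{3}{Four exposed points.}

In Steps 3 to 6 we only use that $u$ is not linear and satisfies \eqref{saddle}. These steps prove Theorem \ref{th:exposed}.

Suppose that $\cH$ has at most three exposed points. After subtracting a linear function from $u$ and rotating, they all lie in the plane $z=0$. Any point of $\cH$ at maximal distance from $(0,0,-t)$ is exposed, and it maximizes $|X|^2+2tz$ over $\cH$. If $z$ did not vanish on $\cH$, this point would have $z\ne0$ for a suitable $t$ with $|t|$ large. Hence $u_z\equiv0$, that is, $u(x,y,z)=u(x,y,1)$. This function of $(x,y)$ is $1$-homogeneous and differentiable at the origin, so it is linear. This contradiction shows that $\cH$ has at least four exposed points.

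\step{4}{Normalization at an exposed point.}

Fix an exposed point $p$, with direction $\xi$. Subtracting $\langle p,X\rangle$ from $u$ and rotating, we can take $p=0$ and $\xi=e_1$. Then $Z:=\{X\ne0:\nabla u(X)=0\}$ is a non-empty cone, and
\begin{equation}\label{norm}
u_x\le0,\qquad Z=\{u_x=0\}\subset\{u=0\}.
\end{equation}
Write $X=(x,Y)$ with $Y=(y,z)$. By \eqref{norm}, $u(x,Y)$ is non-increasing in $x$.

\emph{If $e_1\in Z$, then $u\ge0$.} Indeed, in that case $u(x,0)=0$ for $x>0$, and so
\[
|u(x,Y)|\le|Y|\max_{0\le t\le1}|\nabla u(x,tY)|\longrightarrow|Y|\,|\nabla u(e_1)|=0\qquad\text{as }x\to+\infty .
\]
In the same way, $-e_1\in Z$ implies $u\le0$. As $u\not\equiv0$, at most one of $\pm e_1$ lies in $Z$. We may replace $u(X)$ by $-u(-X)$, which satisfies \eqref{saddle} and has gradient $\nabla u(-X)$. So we can assume that $-e_1\notin Z$. Then $u(-e_1)=-u_x(-e_1)>0$, and by homogeneity
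\begin{equation}\label{left}
u(x,Y)>0\qquad\text{whenever }x<-C|Y|,
\end{equation}
for some constant $C>0$.

\step{5}{The choice of a hemisphere.}

\begin{assertion}\label{as:chart}
After a rotation about the $x$-axis, the function $h(x,y):=u(x,y,1)$ has a zero, and $h_x=0$ at every zero of $h$.
\end{assertion}

\begin{proof}
{\bf Case 1:} $e_1\notin Z$. The compact set $Z\cap\Sp^2$ misses the $x$-axis, so $|x|\le C'|Y|$ on $Z$ for some constant $C'$. Therefore
\[
B:=\{Y\in\R^2\setminus\{0\}:\ u_x(x,Y)<0\text{ for all }x\in\R\}
\]
is an open cone. It is not all of $\R^2\setminus\{0\}$, because $Z\ne\emptyset$. We show that it is convex.

Let $Y_0,Y_1\in B$ be linearly independent. The function $(x,t)\mapsto u(x,(1-t)Y_0+tY_1)$ is saddle. Its $x$-derivative is negative on the boundary of $[-R,R]\times[0,1]$ for all large $R$. By Assertion \ref{as:grad}, the segment $[Y_0,Y_1]$ lies in $B$. Moreover, $B$ contains no pair $\pm Y$. Otherwise, for any $W$ not parallel to $Y$ and small $\delta>0$, it would contain the midpoint $\delta W/2$ of $Y$ and $-Y+\delta W$, and so it would be all of $\R^2\setminus\{0\}$.

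Thus $B$ is convex and open, and $0\notin B$. After a rotation, $B\subset\{z<0\}$. Then $(y,1)\notin B$ for every $y$. By \eqref{norm}, each line $y={\rm const}$ contains a point where $h=h_x=0$. By monotonicity, any other zero of $h$ on that line is joined to this point by an interval of zeros, so $h_x$ vanishes there too.

\smallskip
{\bf Case 2:} $e_1\in Z$. Now $u\ge0$, so $u_x$ vanishes at all zeros of $u$ in $\R^3\setminus\{0\}$. We only need a zero off the $x$-axis, which can then be rotated into $\{z>0\}$. If there is none, then $u>0$ on $\Sp^2\setminus\{e_1\}$, and so $u+\ep x>0$ on $\Sp^2$ for small $\ep>0$. By homogeneity, the saddle function $h+\ep x$ tends to $+\infty$ at infinity. This contradicts Assertion \ref{as:max}, applied to $-h-\ep x$ on a large disk.
\end{proof}

\step{6}{The semicircle.}

\begin{assertion}\label{as:convex}
The open sets $P:=\{h>0\}$ and $N:=\{h<0\}$ are convex.
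\end{assertion}

\begin{proof}
Let $q_0,q_1\in P$. If they have the same $y$-coordinate, then $[q_0,q_1]\subset P$ by monotonicity. Otherwise we compose $h$ with the affine map $(x,y)\mapsto q_0+(x,0)+y(q_1-q_0)$, which preserves the vector field $\partial_x$. So we can assume that $q_0=(0,0)$ and $q_1=(0,1)$.

Suppose that $h(0,y_*)\le0$ for some $y_*\in(0,1)$. Let $Q:=[-R,1]\times[0,1]$. By \eqref{left} and monotonicity, $h>0$ on the compact set $\partial Q\cap\{x\le0\}$ if $R$ is large. Hence, for small $\ep>0$, the function
\[
F:=\max\{h,0\}+\ep x
\]
is positive on $\partial Q$. As $F(0,y_*)=0$, all minimum points of $F$ on $Q$ are interior. At any point where $h\le0$, the derivative $F_x$ exists and equals $\ep$; where $h=0$, this follows from Assertion \ref{as:chart}. So all minimum points lie in $P\cap{\rm int}\,Q$. There $F=h+\ep x$ is saddle, which contradicts Assertion \ref{as:max} for $-F$. Thus $P$ is convex.

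If $N\ne\emptyset$, then $e_1\notin Z$ by Step 4. So $u(e_1)<0$, and the same argument applies to $-h(-x,y)$.
\end{proof}

By \eqref{left}, $P$ meets every line $y={\rm const}$. If $N\ne\emptyset$, let $L$ be a line that separates $P$ from $N$. It misses both sets, since they are open. If $N=\emptyset$, let $L$ be a line through a zero of $h$ that misses $P$. In both cases $h=0$ on $L$, and $L$ is not parallel to the $x$-axis. By Assertion \ref{as:chart} and \eqref{norm}, $\nabla u=0$ on $L\times\{1\}$.

At a point $X\in L\times\{1\}$, the kernel of $D^2u(X)$ contains $X$ and the direction of $L$. It also contains $e_1$, because $u_x$ has a maximum at $X$. These three vectors span $\R^3$, so $D^2u(X)=0$. The closure of the central projection of $L\times\{1\}$ to $\Sp^2$ is a semicircle on which $\nabla u=0$ and $D^2u=0$. Undoing the normalizations of Step 4, we obtain Theorem \ref{th:exposed}.

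\step{7}{Conclusion.}

We will use that \emph{every neighborhood of a semicircle $\Gamma$ contains four pairwise disjoint semicircles}. To see this, write $\Gamma=\{(\cos t,\sin t,0):0\le t\le\pi\}$, and rotate it by small angles about the axis spanned by $(1,0,1)$. The rotations preserve the function $x+z$, which is injective on $\Gamma$, and $\Gamma$ misses the axis. So different small angles give disjoint semicircles.

Take four distinct exposed points $p_1,\dots,p_4$, and semicircles $\Gamma_j$ with $\nabla u=p_j$ on $\Gamma_j$. These semicircles are pairwise disjoint, so $\cO$ meets one of them, say $\Gamma_1$. Being open, $\cO$ contains an arc of $\Gamma_1$. Apply Assertion \ref{as:strong} with a direction $\xi$ that exposes $p_1$. It gives $\langle\nabla u,\xi\rangle=\langle p_1,\xi\rangle$ on $\cO$, and hence $\nabla u=p_1$ on $\cO$. Thus $\{\nabla u\ne p_1\}$ is a neighborhood of $\Gamma_2$ that misses $\cO$. It contains four pairwise disjoint semicircles, against the hypothesis on $\cO$. This proves Theorem \ref{th:main}. \qed

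\section{Proof of Theorem \ref{th:four}}\label{sec:four}

Let $v\in C^2(\Sp^2)$ be a saddle function, and put $u(X):=|X|\,v(X/|X|)$. At $X\in\Sp^2$, the spherical Hessian of $v$ is the restriction of $D^2u(X)$ to $X^\perp$. If $u$ is linear, any four disjoint semicircles will do. Otherwise, Theorem \ref{th:exposed} gives four semicircles $\Gamma_j$ on which $D^2u=0$. They are pairwise disjoint, because $\nabla u$ takes distinct constant values $p_j$ on them. \qed

\medskip

The geometric form of this result, \cite[Theorem 3.1]{GM}, follows as well.

\begin{corollary}
Let $S\subset\R^3$ be a $C^2$ ovaloid of positive curvature, and suppose that its principal curvatures satisfy $(\kappa_1-c)(\kappa_2-c)\le0$ for some $c>0$. Then $S$ contains four pairwise disjoint great semicircles of spheres of radius $1/c$, and it has second order contact with these spheres along them.
\end{corollary}

\begin{proof}
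Let $\rho\in C^2(\Sp^2)$ be the support function of $S$. The spherical Hessian of $v:=\rho-1/c$ has eigenvalues $1/\kappa_i-1/c$, so $v$ is a saddle function. With $u$ as above, the point of $S$ with outer normal $\nu$ is $\nabla u(\nu)+\nu/c$. If $u$ is linear, $S$ is a sphere of radius $1/c$. Otherwise $S$ contains the disjoint curves $p_j+\Gamma_j/c$. Along each of them, $S$ is tangent to the sphere of center $p_j$ and radius $1/c$, and $\kappa_1=\kappa_2=c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~D. Alexandrov, Sur les th\'eor\`emes d'unicit\'e pour les surfaces ferm\'ees, \emph{C. R. (Doklady) Acad. Sci. URSS} {\bf 22} (1939), 99--102.

\bibitem{GM} J.~A. G\'alvez, P. Mira, Linearity of homogeneous solutions to degenerate elliptic equations in dimension three, \emph{J. Eur. Math. Soc.} {\bf 28} (2026), 2449--2472; arXiv:2111.09232.

\bibitem{GWZ} P. Guan, Z. Wang, X. Zhang, A proof of Alexandrov's uniqueness theorem for convex surfaces in $\R^3$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016), 329--336.

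\bibitem{HNY} Q. Han, N. Nadirashvili, Y. Yuan, Linearity of homogeneous order-one solutions to elliptic equations in dimension three, \emph{Comm. Pure Appl. Math.} {\bf 56} (2003), 425--432.

\bibitem{HN} P. Hartman, L. Nirenberg, On spherical image maps whose Jacobians do not change sign, \emph{Amer. J. Math.} {\bf 81} (1959), 901--920.

\bibitem{IS} T. Iwaniec, V. \v{S}ver\'ak, On mappings with integrable dilatation, \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 181--188.

\bibitem{K} D. Koutroufiotis, On a conjectured characterization of the sphere, \emph{Math. Ann.} {\bf 205} (1973), 211--217.

\bibitem{MV} J. Manfredi, E. Villamor, An extension of Reshetnyak's theorem, \emph{Indiana Univ. Math. J.} {\bf 47} (1998), 1131--1145.

\bibitem{MM} Y. Martinez-Maure, Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 332} (2001), 41--44.

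\bibitem{OZ} J. Onninen, X. Zhong, Mappings of finite distortion: a new proof for discreteness and openness, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 138} (2008), 1097--1102.

\bibitem{Pan1} G. Panina, New counterexamples to A.~D. Alexandrov's hypothesis, \emph{Adv. Geom.} {\bf 5} (2005), 301--317.

\bibitem{Pan2} G. Panina, On the combinatorics of inflexion arches of saddle spheres, \emph{J. Geom. Graph.} {\bf 13} (2009), 59--73.

\bibitem{P} A.~V. Pogorelov, Solution of a problem of A.~D. Aleksandrov, \emph{Dokl. Akad. Nauk} {\bf 360} (1998), 317--319.

\bibitem{S} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
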